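\documentclass[11pt]{amsart}
\usepackage{amssymb, geometry}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\sqb}[1]{#1\nrightarrow[#1]^2_{#1}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Universal Eberlein compacta]
{Universal Eberlein compacta, via compact families, strong colorings and pcf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Argyros and Benyamini proved that, under the Generalized Continuum Hypothesis, a universal Eberlein compactum of uncountable weight $\tau$ exists if and only if $\tau$ has countable cofinality. We study their problem without this hypothesis.

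We prove in ZFC that a cardinal of uncountable cofinality is not the weight of a universal Eberlein compactum, nor the density of a universal weakly compactly generated Banach space, outside two explicit configurations. Each of these contradicts Shelah's Strong Hypothesis. In particular, all regular uncountable cardinals are covered, except for certain successors of singular cardinals of countable cofinality.

For countable cofinality, cardinal arithmetic does not decide the problem. The continuum can be arbitrarily large while, for every $\tau$ of countable cofinality, one Eberlein compactum of weight $\tau$ contains all others. With the same cardinal arithmetic, it is consistent that this fails at every uncountable weight below the continuum.
\end{abstract}

\maketitle

\section{Overview and main results}

An \emph{Eberlein compactum} is a space homeomorphic to a weakly compact subset of a Banach space. A Banach space is \emph{weakly compactly generated (WCG)} if it is the closed linear span of a weakly compact set. In countable weight and density, the two classes have universal members, namely the Hilbert cube and $C[0,1]$. The problem considered here is to find the uncountable cardinals for which this remains true.

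Fix an infinite cardinal $\tau$, and consider the class of Eberlein compacta of weight at most $\tau$. A member $K$ of this class is \emph{injectively universal} if every member embeds in $K$, and \emph{surjectively universal} if every member is a continuous image of $K$. It is \emph{weakly universal} if every member is a continuous image of a closed subspace of $K$. Each of the first two properties implies the third.

We say that $\tau$ \emph{admits a universal space} if a weakly universal $K$ exists. By Theorem \ref{equiv}, this is equivalent to the existence of an injectively universal one. If $\tau$ does not admit a universal space, then no WCG space of density $\tau$ contains all reflexive spaces of density at most $\tau$, even as quotients of subspaces.

Argyros and Benyamini \cite{AB} proved in 1987 that $\tau$ admits no universal space if $\tau=\aleph_1$ or $\tau^{\aleph_0}=\tau$. They also constructed universal spaces for strong limit cardinals of countable cofinality. These results cover all cardinals under the Generalized Continuum Hypothesis (GCH), but leave out, for example, all cardinals strictly between $\aleph_1$ and the continuum. To our knowledge, they have remained the best results for this class; see Koszmider's survey \cite{Kos}.

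Later work concerns neighboring classes. Bell \cite{Bell} and Brech and Koszmider \cite{BK} obtained independence results for uniform Eberlein compacta and the associated Banach spaces. Bell and Marciszewski \cite{BM} did so for a class of scattered Eberlein compacta. H\'ajek, Lancien and Montesinos \cite{HLM} proved that no Asplund space contains all reflexive spaces of its own density.

Two notions are needed to state our first theorem. The relation $\sqb{\lambda}$ asserts that the pairs from $\lambda$ can be colored with $\lambda$ colors, so that every subset of cardinality $\lambda$ realizes all colors. For a singular cardinal $\nu$ of countable cofinality, the \emph{pseudopower} $\pp(\nu)$ is the supremum of the cofinalities of the ultraproducts $\prod a/D$. Here, $a$ is a countable cofinal set of regular cardinals below $\nu$, and $D$ is an ultrafilter on $a$ containing no bounded subset of $\nu$. \emph{Shelah's Strong Hypothesis (SSH)} gives $\pp(\nu)=\nu^+$ for all such $\nu$. It puts no bound on the continuum, and its failure implies the consistency of large cardinals.

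\begin{thm}\label{main}
Let $\tau$ be a cardinal of uncountable cofinality. Then $\tau$ admits no universal space, unless one of the following holds:
\begin{enumerate}
\item[(a)] $\tau=\mu^+$ for a singular cardinal $\mu$ of countable cofinality, and $\sqb{\tau}$ fails.
\item[(b)] $\tau$ is singular, and $\pp(\nu)>\tau$ for all cardinals $\nu$ of countable cofinality in some closed unbounded subset of $\tau$.
\end{enumerate}
\end{thm}

The next corollary lists concrete cases. In it, $\cof([\tau]^{\aleph_0})$ is the least size of a cofinal family of countable subsets of $\tau$, with respect to inclusion.

\begin{cor}\label{cases}
A cardinal $\tau$ of uncountable cofinality admits no universal space in each of the following cases:
\begin{enumerate}
\item $\tau$ is regular, and is not the successor of a singular cardinal of countable cofinality.
\item $\tau=\mu^+$, and $\mu$ is not a limit of weakly inaccessible cardinals. An example is $\aleph_{\w+1}$.
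\item $\tau=\aleph_\sigma$, for a regular uncountable $\sigma$ smaller than every weakly inaccessible cardinal. An example is $\aleph_{\w_1}$.
\item $\cof([\tau]^{\aleph_0})=\tau$.
\item SSH holds.
\end{enumerate}
\end{cor}

It is natural to expect, then, that only strong limit cardinals admit universal spaces. Our second theorem shows that this is independent of ZFC.

\begin{thm}\label{indep}
Assume GCH, and let $\chi$ be a regular uncountable cardinal. There are two ccc forcing extensions, each satisfying $2^{\aleph_0}=\chi$, such that for every uncountable cardinal $\tau$:
\begin{enumerate}
\item In the first extension, $\tau$ admits a universal space if and only if $\cof(\tau)=\aleph_0$.
\item In the second extension, $\tau$ admits a universal space if and only if $\cof(\tau)=\aleph_0$ and $\tau>\chi$.
\end{enumerate}
\end{thm}

For example, it is consistent that $\aleph_\w<2^{\aleph_0}$ and some Eberlein compactum of weight $\aleph_\w$ contains all others.

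Together, the two theorems settle the existence problem for weakly and injectively universal spaces over ZFC+SSH. We do not decide cases (a) and (b) in ZFC, and we do not claim that the spaces of Theorem \ref{indep}(1) are surjectively universal.

In Section \ref{sec:fam}, we reduce the problem to the existence of a largest element in a quasi-order of families of finite sets. In Section \ref{sec:rank}, we show that a suitable coloring rules out a largest element. Such colorings are constructed in Section \ref{sec:succ} for successor cardinals, and in Section \ref{sec:lim} for limit cardinals. The proof of Theorem \ref{indep} is in Section \ref{sec:forcing}, which is the only section that uses forcing.

\section{Compact families of finite sets}\label{sec:fam}

Let $\Fin(\Gamma)$ be the family of finite subsets of a set $\Gamma$. Let $\Fin_2(\Gamma)$ consist of those with at least two elements.

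\begin{defn}
A \emph{compact family} on $\Gamma$ is a family $F\sub\Fin(\Gamma)$ that contains all singletons, is closed under subsets, and does not include $\Fin(X)$ for any infinite set $X$. Its \emph{size} is $|\Gamma|$. For $A\sub\Gamma$, let $F\rest A=F\cap\Fin(A)$.

Let $U$ be a compact family on $\Lambda$. We write $F\preceq U$ if there are a partition of $\Gamma$ into countably many sets $A_n$ and injections $h_n\colon A_n\to\Lambda$, such that $h_n[s]\in U$ for all $s\in F\rest A_n$.
\end{defn}

A disjoint union of compact families is a compact family. A compact family of size at most $\tau$, viewed as a subspace of $\{0,1\}^\Gamma$, is an Eberlein compactum of weight at most $\tau$.

We use the following classical facts \cite{AL,DFJP}.
\begin{itemize}
\item[-] Up to homeomorphism, the Eberlein compacta of weight at most $\tau$ are the subsets of $c_0(\Lambda)\cap[-1,1]^\Lambda$, $|\Lambda|\le\tau$, that are compact in the product topology. This class is closed under countable products.
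\item[-] If $K$ is in this class, then $C(K)$ is WCG of density at most $\tau$. If $X$ is WCG of density at most $\tau$, then its dual ball $B_{X^*}$, with the weak$^*$ topology, is in this class.
\item[-] Every WCG space contains a dense continuous linear image of a reflexive space.
\end{itemize}

For a compact set $K\sub c_0(\Lambda)\cap[-1,1]^\Lambda$, a point $x\in K$ and $n\ge1$, let
$$L_n(x)=\set{\lambda\in\Lambda}{|x(\lambda)|\ge 1/n}.$$
Let $G_n(K)$ be the family of all subsets of the finite sets $L_n(x)$, $x\in K$. By the compactness of $K$, no infinite set has all of its finite subsets in $G_n(K)$.

Comparing Eberlein compacta through countable partitions of their coordinates goes back to \cite{AF,AB}. We need the following form of this technique.

\begin{lem}\label{extract}
For each Eberlein compactum $K$ of weight at most $\tau$, there is a compact family $U$ of size at most $\tau$ with the following property. If a compact family $F$ is a continuous image of a closed subspace of $K$, then $F\preceq U$.
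\end{lem}
\begin{proof}
Represent $K$ as above, with $|\Lambda|\le\tau$. Let $\Delta$ be the set of nonempty finite subsets of $\Fin(\Lambda)$. Let $U_n$ consist of the subsets of $\Delta$ with at most one element, and of the sets $\{E_1,\dots,E_m\}\sub\Delta$ such that the $E_k$ are pairwise disjoint and $e_1\cup\dots\cup e_m\in G_n(K)$ for some choice of $e_k\in E_k$.

Assume that all finite subsets of an infinite set $\set{E_k}{k<\w}$ are in $U_n$. By K\"onig's Lemma, there are $e_k\in E_k$ all of whose finite unions are in $G_n(K)$. The sets $e_k$ are distinct, so their union is infinite; a contradiction. Thus, each $U_n$ is a compact family. Let $U$ be their disjoint union.

Let $F$ be a compact family on $\Gamma$, and let $\varphi$ map a closed set $K'\sub K$ continuously onto $F$. The sets $V_\gamma=\set{x\in K'}{\gamma\in\varphi(x)}$ are nonempty and clopen in $K'$, and each point lies in finitely many of them. By compactness, there are $a_\gamma\in\Fin(\Lambda)$ and $n_\gamma\ge1$ such that
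\begin{equation}\label{unif}
\text{if } x\in V_\gamma,\ y\in K' \text{ and } |x-y|<2/n_\gamma \text{ on } a_\gamma, \text{ then } y\in V_\gamma.
\end{equation}
It suffices to treat a set $A\sub\Gamma$ on which $n_\gamma=n$ and $|a_\gamma|$ are constant. For $\gamma\in A$, let
$$E_\gamma=\set{a_\gamma\cap L_n(x)}{x\in V_\gamma}\in\Delta.$$

We claim that each finite set $e$ belongs to only finitely many of the sets $E_\gamma$. Otherwise, take distinct $\gamma_k\in A$ and points $x_k\in V_{\gamma_k}$ with $a_{\gamma_k}\cap L_n(x_k)=e$, for $k<\w$. Passing to a subsequence, we may assume that the sets $a_{\gamma_k}$ form a $\Delta$-system with root $r$, and that $|x_0-x_k|<2/n$ on $r$. As $e\sub r$, we have $|x_k|<1/n$ on $a_{\gamma_k}\sm r$. For large $k$, the same is true of $x_0$, since $L_n(x_0)$ is finite. By \eqref{unif}, $x_0\in V_{\gamma_k}$ for all large $k$; a contradiction.

Thus, each $E_\gamma$ meets only finitely many others, and $A$ splits into countably many sets on which the $E_\gamma$ are pairwise disjoint. On each of these sets, the map $\gamma\mapsto E_\gamma$ is injective. If $s=\varphi(x)$ is contained in one of them, then the choices $a_\gamma\cap L_n(x)\in E_\gamma$ show that $\set{E_\gamma}{\gamma\in s}\in U_n$.
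\end{proof}

The passage between compacta and Banach spaces in the next theorem is standard (cf.\ \cite[Section 4]{Kos}).

\begin{thm}\label{equiv}
For an infinite cardinal $\tau$, the following are equivalent:
\begin{enumerate}
\item There is a $\preceq$-largest compact family of size at most $\tau$.
\item There is an injectively universal Eberlein compactum of weight at most $\tau$.
\item There is a WCG space $X$ of density at most $\tau$, such that every WCG space of density at most $\tau$ is isomorphic to a quotient of a subspace of $X$.
\item There is a WCG space $X$ of density at most $\tau$, such that every reflexive space of density at most $\tau$ is isomorphic to a quotient of a subspace of $X$.
\item $\tau$ admits a universal space.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Let $U$ be a largest family, on a set $\Delta$. The set $K_U$ of all points of $[0,1]^\Delta$ whose support is in $U$ is closed, and is thus an Eberlein compactum. Let $K\sub c_0(\Lambda)\cap[-1,1]^\Lambda$ be compact, with $|\Lambda|\le\tau$. The continuous maps
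$$x\mapsto\bigl(\max\{\pm x(\lambda)-1/n,\,0\}\bigr)_{\lambda\in\Lambda}\qquad(n\ge1)$$
separate the points of $K$, and the values of the $n$th pair of maps have supports in $G_n(K)$. With all singletons added, $G_n(K)$ is a compact family, and so it is $\preceq U$. Restrict the $n$th pair of maps to each piece of a witnessing partition, and rename the coordinates by the corresponding injection. We obtain countably many maps into $K_U$ that separate points. Thus, $K$ embeds in $(K_U)^\w$.

$(2)\Rightarrow(3)$: Let $K$ be injectively universal, and let $Y$ be WCG of density at most $\tau$. Then $Y$ embeds in $C(B_{Y^*})$, which is a quotient of $C(K)$. Take $X=C(K)$.

$(3)\Rightarrow(4)$: Reflexive spaces are WCG.

$(4)\Rightarrow(5)$: Let $L$ be an Eberlein compactum of weight at most $\tau$. Take a reflexive space $R$ and an operator $T\colon R\to C(L)$ with dense range. Passing to a subspace, we may assume that $R$ has density at most $\tau$. Let $Q$ map a subspace $Y$ of $X$ onto $R$. The map $x\mapsto Q^*T^*\delta_x$ embeds $L$ in a multiple of $B_{Y^*}$, and $B_{Y^*}$ is a continuous image of $B_{X^*}$. Thus, $B_{X^*}$ is weakly universal.

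$(5)\Rightarrow(1)$: Apply Lemma \ref{extract}.
\end{proof}

\section{Colorings and ranks}\label{sec:rank}

A compact family $F$ contains no infinite increasing chain, so we may define
$$\rho_F(s)=\sup\set{\rho_F(t)+1}{s\subsetneq t\in F}\qquad(s\in F).$$
If $F$ has size at most $\tau$, these ordinals are smaller than $\tau^+$. If an injection maps all members of $F$ to members of $U$, then $\rho_F(\emptyset)\le\rho_U(\emptyset)$.

Following the strategy of Argyros and Benyamini, we look for families whose rank cannot be lowered much by a countable partition. We obtain them from a version of Sierpi\'nski's onto mapping principle (cf.\ \cite{IR1,IR2}). The ideal in the following definition may be chosen freely, and the later sections rely on this freedom.

\begin{defn}
An \emph{onto system} for $\tau$ consists of a set $\Gamma$ with $|\Gamma|\le\tau$, a proper $\sigma$-ideal $J$ on $\Gamma$, and a map $c\colon\Gamma\times\Gamma\to\tau$, with the following property. For each $J$-positive set $A\sub\Gamma$ and each $\eta<\tau$, there is $\gamma\in A$ such that the set
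$$\set{\gamma'\in A}{c(\gamma,\gamma')=\eta}$$
is $J$-positive.
\end{defn}

\begin{prop}\label{rank}
If there is an onto system for $\tau$, then $\tau$ admits no universal space.
\end{prop}
\begin{proof}
Let $(\Gamma,J,c)$ be an onto system. All singletons are in $J$. Replacing $\Gamma$ by a positive subset of least cardinality, we may well-order $\Gamma$ so that all bounded sets are in $J$.

Let $U$ be a compact family of size at most $\tau$, and let $\alpha=\rho_U(\emptyset)+1$. Composing $c$ with a surjection from $\tau$ onto $\alpha$, we may assume that the set of colors is $\alpha$. Let
$$F=\set{s\in\Fin(\Gamma)}{c(\xi,\gamma)>c(\gamma,\gamma')\text{ for all }\xi<\gamma<\gamma'\text{ in }s}.$$
As there is no infinite decreasing sequence of ordinals, $F$ is a compact family. Every countable partition of $\Gamma$ has a positive piece $A$. We prove that $\rho_{F\rest A}(\emptyset)\ge\alpha$ for each positive $A$. It follows that $F\not\preceq U$, and Theorem \ref{equiv} applies.

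For $\eta\le\alpha$, say that $s\in F\rest A$ is \emph{$\eta$-good} if there is a positive set $B\sub A$, lying above $s$, such that $s\cup\{\gamma\}\in F$ and $c(\xi,\gamma)\ge\eta$ for all $\gamma\in B$ and $\xi\in s$. The empty set is $\alpha$-good.

Let $s$ be $\eta$-good, as witnessed by $B$, and let $\zeta<\eta$. Take $\gamma\in B$ such that the set
$$B'=\set{\gamma'\in B}{\gamma'>\gamma,\ c(\gamma,\gamma')=\zeta}$$
is positive. For $\xi\in s$ and $\gamma'\in B'$, we have $c(\xi,\gamma)\ge\eta>c(\gamma,\gamma')$, and thus $s\cup\{\gamma,\gamma'\}\in F$. So $B'$ witnesses that $s\cup\{\gamma\}$ is $\zeta$-good. By induction on $\eta$, every $\eta$-good set has rank at least $\eta$ in $F\rest A$.
\end{proof}

\section{Successor cardinals}\label{sec:succ}

\begin{lem}\label{square}
If $\tau$ is regular and uncountable, and $\sqb{\tau}$, then there is an onto system for $\tau$.
\end{lem}
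\begin{proof}
Take the witnessing coloring and the ideal of bounded subsets of $\tau$. Assume that $A$ is unbounded, and that each $\gamma\in A$ is joined by the color $\eta$ to only boundedly many members of $A$. Then we can choose, recursively, an unbounded subset of $A$ that omits the color $\eta$; a contradiction.
\end{proof}

\begin{fact}\label{colorings}
The relation $\sqb{\mu^+}$ holds in each of the following cases:
\begin{enumerate}
\item $\mu$ is regular \cite{Tod}.
\item $\mu$ is singular, and is not a limit of weakly inaccessible cardinals \cite{Tod,ShCA}.
\item $\mu$ is singular and $\pp(\mu)=\mu^+$ \cite{Eis2}.
\end{enumerate}
\end{fact}

Item (2) follows from (1) by induction. One uses Shelah's theorem that every singular $\mu$ carries a scale of length $\mu^+$, and Todorcevic's theorem that the relation passes from the factors of such a scale to $\mu^+$; see \cite[Section 5]{Eis1}.

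For successors of singular cardinals of uncountable cofinality, we do not need the square-bracket relation. We use instead Shelah's club guessing, in the form given in \cite[Facts 3.8 and 3.9]{KS}. For a set $C$ of ordinals, $C(j)$ is its $j$th element.

\begin{fact}[Shelah]\label{guess}
Let $\theta$ and $\tau$ be regular cardinals with $\theta^+<\tau$. There are a set $S_\theta\sub\tau$, cofinal sets $C_\delta\sub\delta$ of order type $\theta$ for $\delta\in S_\theta$, and families $\mathcal P^\theta_\beta$ of cardinality less than $\tau$ for $\beta<\tau$, such that:
\begin{enumerate}
\item Every closed unbounded (club) subset of $\tau$ includes some $C_\delta$, $\delta\in S_\theta$.
\item If $\delta\in S_\theta$ and $\alpha=C_\delta(j+1)$, then $C_\delta\cap\alpha\in\bigcup_{\beta<\alpha}\mathcal P^\theta_\beta$.
\end{enumerate}
\end{fact}

Since the members of $S_\theta$ have cofinality $\theta$, these sets are disjoint for distinct $\theta$. Colorings read off a guessing sequence are due to Shelah \cite{ShCA}; see also \cite{IR1,IR2}. Here, we combine those of cofinally many $\theta$.

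\begin{prop}\label{succsing}
Let $\mu$ be a singular cardinal of uncountable cofinality. Then there is an onto system for $\tau=\mu^+$.
\end{prop}
\begin{proof}
Let $\sigma=\cof(\mu)$, and let $(\theta_i)_{i<\sigma}$ be an increasing sequence of regular uncountable cardinals, cofinal in $\mu$. Let $\Gamma=\bigcup_iS_{\theta_i}$. Put a set $A\sub\Gamma$ in $I_i$ if there is a club $E\sub\tau$ that includes no final segment of $C_\delta$, for any $\delta\in A\cap S_{\theta_i}$. Each $I_i$ is a proper $\tau$-complete ideal containing the bounded sets. As $\sigma$ is uncountable,
$$J=\set{A\sub\Gamma}{A\in I_i\text{ for all sufficiently large }i}$$
is a proper $\sigma$-ideal (that is, it is closed under countable unions).

Fix maps $\pi_i\colon\theta_i\to\theta_i$ that take each value cofinally often. Fix surjections $g_x\colon\mu\to x+1$, for $x<\tau$. For $x<\delta\in S_{\theta_i}$, let
$$c(x,\delta)=g_x(\pi_i(j)),\quad\text{where $j$ is least with } x<C_\delta(j+1).$$
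Let $c$ be $0$ elsewhere.

Let $A\notin J$ and $\eta<\tau$. As $A$ is unbounded, there are $\varepsilon<\mu$ and an unbounded set $X\sub A$ with $g_x(\varepsilon)=\eta$ for all $x\in X$. Let $B_x=\set{\delta\in A}{c(x,\delta)=\eta}$. Consider any $i$ with $\theta_i>\varepsilon$ and $A\notin I_i$. We claim that the set $X_i=\set{x\in X}{B_x\in I_i}$ is bounded.

Assume otherwise. For $x\in X_i$, let $E_x$ witness that $B_x\in I_i$. Let $E$ be the club of all $\alpha$ such that $\alpha=\sup(X_i\cap\alpha)$ and $\alpha\in E_x$ for all $x\in X_i\cap\alpha$. Take $\delta\in A\cap S_{\theta_i}$ such that a final segment of $C_\delta$ is included in $E$. Take $j$ with $C_\delta(j)$ in this segment and $\pi_i(j)=\varepsilon$. There is $x\in X_i$ with $C_\delta(j)\le x<C_\delta(j+1)$. Then $\delta\in B_x$, and $C_\delta(j')\in E_x$ for all $j'>j$. This contradicts the choice of $E_x$.

As $\sigma<\tau$, some $x\in X$ lies in none of these sets $X_i$. Then $B_x\notin I_i$ for cofinally many $i$, that is, $B_x\notin J$.
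\end{proof}

\section{Limit cardinals and pcf theory}\label{sec:lim}

For sequences of ordinals, $f\le^*g$ means that $f(n)\le g(n)$ for all but finitely many $n$. A \emph{scale} in a product $\prod_{n<\w}\lambda_n$ is a sequence of regular length that is increasing and cofinal modulo finite sets. The following results are due to Shelah \cite[Chapters I and II]{ShCA}; see also \cite{AM,Eis1}.

\begin{fact}\label{pcf}
Let $\nu$ be a singular cardinal of countable cofinality.
\begin{enumerate}
\item Every increasing $\w$-sequence of regular uncountable cardinals cofinal in $\nu$ has a subsequence whose product carries a scale. The length of this scale is at most $\pp(\nu)$.
\item For some such sequence, the product carries a scale of length $\nu^+$.
\item Every regular cardinal strictly between $\nu$ and $\pp(\nu)$ is the cofinality of an ultraproduct $\prod a/D$ as in the definition of $\pp(\nu)$.
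\item $\nu^+\le\pp(\nu)\le\cof([\nu]^{\aleph_0})$.
\end{enumerate}
\end{fact}

We give two constructions, one from short scales and one from long ones. In the first, the color of two sequences is read at the place where they split, as in Todorcevic's transfer of colorings along a scale \cite{Tod}. The scales serve to keep the number of sequences down to $\tau$.

\begin{prop}\label{short}
Let $\tau$ be a limit cardinal of uncountable cofinality $\sigma$. Let $(\lambda_i)_{i<\sigma}$ be a strictly increasing sequence of infinite successor cardinals, cofinal in $\tau$, with $\sqb{\lambda_i}$ for all $i$. If $\tau$ is singular, assume that $\lambda_0>\sigma$.

Suppose that for each $\delta$ in a stationary set $S\sub\sigma$, there is an increasing cofinal map $e_\delta\colon\w\to\delta$ such that $\prod_n\lambda_{e_\delta(n)}$ carries a scale of length at most $\tau$. Then there is an onto system for $\tau$.
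\end{prop}
\begin{proof}
Let $X=\bigcup_{i<\sigma}\{i\}\times\lambda_i$, and let $X_{<i}=\bigcup_{j<i}\{j\}\times\lambda_j$. As $\lambda_i$ is a successor cardinal, $|X_{<i}|<\lambda_i$. Call a set $Y\sub X$ \emph{small} if its section $Y_i=\set{\xi}{(i,\xi)\in Y}$ is bounded in $\lambda_i$ for all sufficiently large $i$. Countable unions of small sets are small. For a map $N$ assigning a small set to each $t\in X^{<\w}$, let
$$Z(N)=\set{\gamma\in X^\w}{\gamma(n)\in N(\gamma\rest n)\text{ for all but finitely many }n}.$$

For $\delta\in S$, fix a scale $(f^\delta_\alpha)_\alpha$ as in the premise. Let $\mathcal F_\delta$ consist of its members, together with all $\le^*$-least upper bounds of its initial segments. Two least upper bounds of the same segment agree almost everywhere, and thus $|\mathcal F_\delta|\le\tau$. Let $\Gamma$ be the set of all sequences
$$\bigl((e_\delta(n),f(n))\bigr)_{n<\w}\qquad(\delta\in S,\ f\in\mathcal F_\delta).$$
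Then $|\Gamma|\le\tau$. Let $J$ be the family of subsets of $\Gamma$ that are included in some $Z(N)$. Taking pointwise unions of the maps $N$, we see that $J$ is closed under countable unions.

\begin{lem}\label{proper}
The ideal $J$ is proper.
\end{lem}
\begin{proof}
Fix $N$. For each $t$, take $b(t)<\sigma$ such that $N(t)_i$ is bounded in $\lambda_i$ for all $i\ge b(t)$. Choose $g_0\in\prod_i\lambda_i$ such that $g_0(i)$ is above $N(t)_i$ whenever $t\in(X_{<i})^{<\w}$ and $b(t)\le i$.

We choose $f_\delta\in\mathcal F_\delta$ with $g_0\circ e_\delta\le^*f_\delta$, for $\delta\in S$, so that the corresponding sequences $\gamma_\delta\in\Gamma$ have the following property: for each $i<\sigma$, the set
$$H_i=\set{\gamma_\delta(n)}{\delta\in S,\ e_\delta(n)<i}$$
has cardinality less than $\sigma$. If $\tau$ is regular, then $\sigma=\tau$, and any sufficiently large members of the scales will do.

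Assume that $\tau$ is singular. As $\lambda_0>\sigma$, we can choose, recursively, a pointwise increasing sequence $(g_\varepsilon)_{\varepsilon<\w_1}$ in $\prod_i\lambda_i$ and ordinals $\alpha(\delta,\varepsilon)$ such that
$$g_\varepsilon\circ e_\delta\le^*f^\delta_{\alpha(\delta,\varepsilon)}\le^*g_{\varepsilon+1}\circ e_\delta\qquad(\delta\in S,\ \varepsilon<\w_1).$$
Let $g=\sup_\varepsilon g_\varepsilon\in\prod_i\lambda_i$. The function $g\circ e_\delta$ is an upper bound of the initial segment of the scale generated by the functions $f^\delta_{\alpha(\delta,\varepsilon)}$. If $h$ is another upper bound, then there is $m$ such that $g_\varepsilon\circ e_\delta\le h$ on $\w\sm m$ for uncountably many $\varepsilon$, and thus $g\circ e_\delta\le^*h$. So $f_\delta:=g\circ e_\delta$ is in $\mathcal F_\delta$. With this choice, $H_i\sub\set{(j,g(j))}{j<i}$, as required.

Assume that all $\gamma_\delta$ are in $Z(N)$. By the choice of $g_0$, for each $\delta\in S$ there is $m_\delta$ such that
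$$e_\delta(n)<b(\gamma_\delta\rest n)\quad\text{for all }n\ge m_\delta.$$
By Fodor's Lemma, there are $m<\w$, $i_0<\sigma$ and a stationary set $S'\sub S$ on which $m_\delta=m$ and $e_\delta(m)<i_0$. Given $i_k<\sigma$, choose $i_{k+1}<\sigma$ above $b(t)$ for all $t\in(H_{i_k})^{<\w}$. By induction, $e_\delta(m+k)<i_k$ for all $k$ and all $\delta\in S'$. Thus, $S'$ is bounded by $\sup_ki_k<\sigma$; a contradiction.
\end{proof}

Let $c_i$ witness that $\sqb{\lambda_i}$. If the first distinct entries of $\gamma,\gamma'\in\Gamma$ are $(i,\xi)$ and $(i,\xi')$, with the same $i$, let $c(\gamma,\gamma')=c_i(\{\xi,\xi'\})$. Let $c$ be $0$ elsewhere.

Let $A\notin J$. For $t\in X^{<\w}$, let $A_t$ be the set of members of $A$ that extend $t$, and let
$$Y^t=\set{x\in X}{A_{t^\frown x}\notin J}.$$
Some $Y^t$ is not small. Assume otherwise. For each $u$ with $A_u\in J$, fix $N_u$ with $A_u\sub Z(N_u)$, and let
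$$N(t)=Y^t\cup\bigcup\set{N_u(t)}{u\text{ is an initial segment of }t\text{ and }A_u\in J}.$$
These sets are small. For $\gamma\in A$, either $\gamma(n)\in Y^{\gamma\rest n}$ for all $n$, or $\gamma\in Z(N_u)$ for an initial segment $u$ of $\gamma$. In both cases $\gamma\in Z(N)$, contradicting $A\notin J$.

Fix $t$ with $Y^t$ not small, and let $\eta<\tau$. Take $i$ such that $\lambda_i>\eta$ and $(Y^t)_i$ is unbounded in $\lambda_i$. There are distinct $\xi,\xi'\in(Y^t)_i$ with $c_i(\{\xi,\xi'\})=\eta$. Pick $\gamma\in A_{t^\frown(i,\xi)}$. Then $c(\gamma,\gamma')=\eta$ for all $\gamma'$ in the positive set $A_{t^\frown(i,\xi')}$.
\end{proof}

\begin{cor}\label{dichotomy}
Let $\tau$ be a limit cardinal of uncountable cofinality. Either there is an onto system for $\tau$, or $\pp(\nu)>\tau$ for all cardinals $\nu$ of countable cofinality in some club subset of $\tau$.
\end{cor}
\begin{proof}
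Let $\sigma=\cof(\tau)$. Take a continuous increasing sequence $(\tau_i)_{i<\sigma}$ of infinite cardinals, cofinal in $\tau$, with $\tau_0\ge\sigma$ if $\tau$ is singular. Let $\lambda_i=\tau_i^{++}$. By Fact \ref{colorings}(1), $\sqb{\lambda_i}$. By Fact \ref{pcf}(1), each $\delta<\sigma$ of countable cofinality has an increasing cofinal map $e_\delta\colon\w\to\delta$ such that $\prod_n\lambda_{e_\delta(n)}$ carries a scale of length at most $\pp(\tau_\delta)$. If $\pp(\tau_\delta)\le\tau$ for stationarily many such $\delta$, then Proposition \ref{short} applies. Otherwise, the second alternative holds.
\end{proof}

When $\tau$ is regular, the second alternative also yields an onto system.

\begin{prop}\label{long}
There is an onto system for every weakly inaccessible cardinal $\tau$.
\end{prop}
\begin{proof}
By Corollary \ref{dichotomy}, we may assume that $\pp(\nu)>\tau$ for cofinally many $\nu<\tau$ of countable cofinality. Let $\theta,\theta'$ range over the regular uncountable cardinals below $\tau$. By Fact \ref{pcf}(3), for each $\theta$ there are regular cardinals $\lambda^\theta_n\in(\theta,\tau)$, $n<\w$, an ultrafilter $D_\theta$ on $\w$, and a sequence $(f^\theta_\alpha)_{\alpha<\tau}$ that is increasing and cofinal in $\prod_n\lambda^\theta_n$ modulo $D_\theta$.

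In the notation of Fact \ref{guess}, let $\Gamma_0=\bigcup_\theta S_\theta$. Put a set $A\sub\Gamma_0$ in $I_\theta$ if some club includes no $C_\delta$ with $\delta\in A\cap S_\theta$. Let $J_0$ consist of the sets that are in $I_\theta$ for all sufficiently large $\theta$. These ideals are proper and $\tau$-complete. If $A\notin I_\theta$, then $A\cap S_\theta$ is unbounded in $\tau$. For $n<\w$, $\gamma\in S_\theta$ and $\delta\in S_{\theta'}$ with $\theta<\theta'$, let
$$c_n(\gamma,\delta)=\min\set{j<\theta}{f^\theta_\gamma(n)\le f^\theta_{C_\delta(j+1)}(n)},$$
if this set is nonempty. Let $c_n$ be $0$ elsewhere.

\begin{lem}\label{countablymany}
For each $A\notin J_0$ and each $\eta<\tau$, there are $n<\w$ and $\gamma\in A$ such that the set $B_{n,\gamma}=\set{\delta\in A}{c_n(\gamma,\delta)=\eta}$ is not in $J_0$.
\end{lem}
\begin{proof}
Fix $\theta>\eta$ with $A\notin I_\theta$, and write $f_\alpha$ for $f^\theta_\alpha$. For each $a\sub\tau$ with $|a|<\theta$, the pointwise supremum $h_a=\sup_{\beta\in a}f_\beta$ is in $\prod_n\lambda^\theta_n$. Choose $\gamma(a)\in A\cap S_\theta$ with $h_a<f_{\gamma(a)}$ modulo $D_\theta$. There are fewer than $\tau$ pairs $(n,f_\gamma(n))$. Take a set $Y\sub A\cap S_\theta$, with $|Y|<\tau$, that realizes every such pair realized in $A\cap S_\theta$.

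Let $\theta'>\theta$ satisfy $A\notin I_{\theta'}$. Let $E$ be a club of ordinals $\alpha$ such that $\gamma(a)<\alpha$ for all $a\in\bigcup_{\beta<\alpha}\mathcal P^{\theta'}_\beta$ with $|a|<\theta$. Assume that $\delta\in A\cap S_{\theta'}$ and $C_\delta\sub E$. Let $\alpha=C_\delta(\eta+1)$ and $a=C_\delta\cap\alpha$. By Fact \ref{guess}(2), $\gamma(a)<\alpha$, and thus there is $n$ with
$$h_a(n)<f_{\gamma(a)}(n)<f_\alpha(n).$$
It follows that $c_n(\gamma(a),\delta)=\eta$. This color depends on $\gamma(a)$ only through $f_{\gamma(a)}(n)$, so $\delta\in B_{n,\gamma}$ for some $\gamma\in Y$.

Thus, the sets $B_{n,\gamma}$, for $(n,\gamma)\in\w\times Y$, cover $A$ modulo $I_{\theta'}$. By $\tau$-completeness, one of them is not in $I_{\theta'}$. As $\tau$ is regular, the same pair $(n,\gamma)$ works for cofinally many $\theta'$.
\end{proof}

It remains to merge the colorings $c_n$. By Moore's theorem \cite{Moore}, there is a map $o\colon\w_1\times\w_1\to\w$ such that, for all uncountable $X,X'\sub\w_1$ and all $n$, there are $x\in X$ and $x'\in X'$ with $x<x'$ and $o(x,x')=n$. Thinning out as in Lemma \ref{square}, we see that some $x\in X$ has uncountably many such $x'\in X'$.

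Let $\Gamma=\Gamma_0\times\w_1$. For $A\sub\Gamma$, let $A^*$ be the set of all $\gamma$ whose section $A_\gamma$ is uncountable. Let
$$J=\set{A\sub\Gamma}{A^*\in J_0},\qquad c\bigl((\gamma,x),(\delta,x')\bigr)=c_{o(x,x')}(\gamma,\delta).$$
Then $J$ is a proper $\sigma$-ideal. Given $A\notin J$ and $\eta<\tau$, apply Lemma \ref{countablymany} to $A^*$ to obtain $n$ and $\gamma$. For each $\delta\in B_{n,\gamma}$, choose $x\in A_\gamma$ with $o(x,x')=n$ for uncountably many $x'\in A_\delta$. As $J_0$ is $\tau$-complete, one $x$ is chosen for a $J_0$-positive set of ordinals $\delta$. The point $(\gamma,x)\in A$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that neither (a) nor (b) holds. By Proposition \ref{rank}, it suffices to find an onto system for $\tau$.

Suppose that $\tau=\mu^+$. If $\mu$ is singular of uncountable cofinality, apply Proposition \ref{succsing}. Otherwise $\sqb{\tau}$, by Fact \ref{colorings}(1) or by the failure of (a), and Lemma \ref{square} applies. For a regular limit cardinal, apply Proposition \ref{long}. For a singular cardinal, apply Corollary \ref{dichotomy}.
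\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
(1) is immediate, and (2) follows from Fact \ref{colorings}(2).

(3) The cardinal $\sigma$ is not a fixed point of the $\aleph$ function, so $\sigma=\aleph_\beta$ for some $\beta<\sigma$. Let $\lambda_i=\aleph_{\beta+i+1}$, for $i<\sigma$. These are all the regular cardinals in the interval $(\sigma,\tau)$, and $\sqb{\lambda_i}$ by Fact \ref{colorings}. By Fact \ref{pcf}(2), the premise of Proposition \ref{short} holds for every $\delta<\sigma$ of countable cofinality. Apply Proposition \ref{rank}.

(4), (5) In both cases, $\pp(\nu)\le\tau$ for all singular $\nu<\tau$ of countable cofinality; for (4), use Fact \ref{pcf}(4). This excludes (b). By Fact \ref{colorings}(3), it also excludes (a).
\end{proof}

\section{When the cofinality is countable}\label{sec:forcing}

Throughout this section, the ground model $V$ satisfies GCH, and $\chi$ is a regular uncountable cardinal.

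If $\tau$ is singular of countable cofinality, then a compact family of size $\tau$ splits into countably many smaller ones. It therefore suffices to dominate all families of size less than $\tau$. We do this through the following theorem, whose point is that $\kappa^+$ functions suffice although $2^\kappa=\chi$.

\begin{thm}\label{dominate}
There is a ccc forcing of cardinality $\chi$ that forces $2^{\aleph_0}=\chi$ and the following assertion. For each infinite cardinal $\kappa<\chi$, there is a set $\mathcal U_\kappa$ of at most $\kappa^+$ functions from $\Fin_2(\kappa)$ to $\w$, such that for every $c\colon\Fin_2(\kappa)\to\w$ there are $u\in\mathcal U_\kappa$ and $h\colon\kappa\to\w$ with
$$c(s)\le u(s)\quad\text{whenever $h$ is constant on }s.$$
\end{thm}

The forcing adds the functions $u$, and adds partitions $h$ one after another. We arrange that the value $u(s)$ lies outside a countable set of coordinates that decides $c(s)$. This idea comes from Shelah's forcing constructions of universal graphs \cite{Sh175,Sh175a}; see also \cite{Mek}. To treat all $\kappa$ together, we assign to each value a countable ordinal, its height.

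\subsection{The forcing}
Let $D$ be the set of all functions $d\colon\Fin_2(\kappa)\to\w_1$, for infinite cardinals $\kappa<\chi$. There are $\kappa^+$ of them for each $\kappa$, and $|D|=\chi$. A \emph{value coordinate} is a pair $(d,s)$ with $d\in D$ and $s\in\dom d$. Its \emph{height} is $d(s)$. A \emph{color coordinate} is a pair $(\alpha,\xi)\in\chi\times\chi$. For $\gamma\le\chi$, let $I_\gamma$ consist of all value coordinates and the color coordinates $(\alpha,\xi)$ with $\alpha<\gamma$. An \emph{assignment} is a finite partial function from $I_\chi$ to $\w$.

We define, recursively, sets $P_\gamma$ of assignments on $I_\gamma$, ordered by extension. At stage $\alpha<\chi$, when $P_\alpha$ is known, we choose:
\begin{itemize}
\item[-] an infinite cardinal $\kappa_\alpha<\chi$;
\item[-] for each $s\in\Fin_2(\kappa_\alpha)$, a countable maximal antichain $W_{\alpha,s}$ of $P_\alpha$ and a map $v_{\alpha,s}\colon W_{\alpha,s}\to\w$;
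\item[-] a function $d_\alpha\in D$ with domain $\Fin_2(\kappa_\alpha)$.
\end{itemize}
A \emph{task} is a pair $(\alpha,s)$ with $s\in\Fin_2(\kappa_\alpha)$. Its \emph{target} is the value coordinate $(d_\alpha,s)$, and its \emph{height} is that of its target. An assignment $p$
\begin{itemize}
\item[-] \emph{activates} $(\alpha,s)$ if $p$ is defined and constant on $\{\alpha\}\times s$;
\item[-] \emph{decides} $(\alpha,s)$ if $w\sub p$ for some $w\in W_{\alpha,s}$;
\item[-] \emph{fulfills} $(\alpha,s)$ if, for some such $w$, the value $p(d_\alpha,s)$ is defined and is at least $v_{\alpha,s}(w)$.
\end{itemize}
Let $P_\gamma$ be the set of assignments on $I_\gamma$ that fulfill all tasks they activate. Note that if $p\in P_\gamma$ and $\alpha<\gamma$, then $p\rest I_\alpha\in P_\alpha$.

Call a set $N$ of coordinates \emph{full} if $\{\beta\}\times t\sub N$ whenever $N$ contains the target of the task $(\beta,t)$ and some color coordinate $(\beta,\xi)$. Call it \emph{closed} if it is full and, for each task $(\beta,t)$ with $\{\beta\}\times t\sub N$, it contains the target of $(\beta,t)$ and includes the domains of all members of $W_{\beta,t}$. Every countable subset of $I_\alpha$ is included in a countable closed subset of $I_\alpha$. If $N$ is closed, $\{\beta\}\times t\sub N$ and $p$ fulfills $(\beta,t)$, then so does $p\rest N$.

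We now specify the choices. Fix in advance a list, of length $\chi$, of all sequences $(W_s,v_s)_{s\in\Fin_2(\kappa)}$, where $\kappa<\chi$ is infinite, $W_s$ is a countable set of assignments, and $v_s\colon W_s\to\w$. Let each sequence appear cofinally often. This is possible since $\chi^{<\chi}=\chi$. At stage $\alpha$, use the $\alpha$th sequence if all of its sets $W_s$ are maximal antichains of $P_\alpha$. Otherwise, use $\kappa_\alpha=\w$, $W_{\alpha,s}=\{\emptyset\}$ and $v_{\alpha,s}=0$.

For each $s$, choose a countable closed set $N_{\alpha,s}\sub I_\alpha$ that includes the domains of all members of $W_{\alpha,s}$. Then choose $d_\alpha$ so that
\begin{equation}\label{height}
d_\alpha(s)\text{ is greater than the height of every value coordinate in }N_{\alpha,s}.
\end{equation}
This completes the definition.

\subsection{The chain condition}
An assignment is \emph{full} if its domain is full. Every assignment on $I_\gamma$ can be made full by giving new, pairwise distinct values to finitely many color coordinates in $I_\gamma$. This activates no new task, since tasks involve at least two color coordinates.

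A task is \emph{pending} in $p$ if $p$ activates it and its target is not in $\dom p$. A \emph{precondition} is an assignment in which every activated task is fulfilled or pending.

\begin{lem}\label{complete}
Every precondition $p$ on $I_\gamma$ extends to an element of $P_\gamma$.
\end{lem}
\begin{proof}
Give a pending task $(\alpha,s)$ the weight $\w^\alpha$ if $p$ decides it, and $\w^\alpha\cdot2$ otherwise. The weight of $p$ is the natural (commutative) sum of these finitely many ordinals. We argue by induction on the weight. Making $p$ full does not increase its weight, so assume that $p$ is full. If no task is pending, then $p\in P_\gamma$. Otherwise, let $(\alpha,s)$ be a pending task of least height.

Suppose that $p$ decides all pending tasks with target $(d_\alpha,s)$. Give this coordinate a value large enough to fulfill them. No new task is activated, and we obtain a precondition of smaller weight.

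In the remaining case, we may assume that $p$ does not decide $(\alpha,s)$. Let $N=N_{\alpha,s}$. A task activated by $p\rest N$ has its target in $N$. By \eqref{height} and the minimality of the height, it is not pending in $p$. So it is fulfilled by $p$, and thus by $p\rest N$. This shows that $p\rest N\in P_\alpha$. Take $r\in P_\alpha$ extending $p\rest N$ and a member of $W_{\alpha,s}$. As $N$ is closed, we may replace $r$ by $r\rest N$. Then $p'=p\cup r$ is an assignment that decides $(\alpha,s)$.

Let $(\beta,t)$ be a task activated by $p'$. There are three possibilities.
\begin{enumerate}
\item It is activated by $r$. Then it is fulfilled.
\item It is activated by $p$. If it is fulfilled by $p$, it remains so. If it is pending in $p$, its height is at least $d_\alpha(s)$. By \eqref{height}, its target is not in $N$, and it remains pending.
\item It is activated by neither. Then $\{\beta\}\times t$ has a point in $\dom p\sm N$ and a point in $N\sm\dom p$. Since both $\dom p$ and $N$ are full, the target is in neither of them, and the task is pending. Moreover, $\beta<\alpha$, since $N\sub I_\alpha$.
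\end{enumerate}
Thus, $p'$ is a precondition. In passing from $p$ to $p'$, the weight of $(\alpha,s)$ drops by $\w^\alpha$, and no other old weight increases. The new pending tasks have total weight less than $\w^\alpha$. So the weight of $p'$ is smaller than that of $p$.
\end{proof}

\begin{lem}\label{ccc}
\mbox{}
\begin{enumerate}
\item Full elements of $P_\chi$ that agree on their common domain are compatible.
\item $P_\chi$ is ccc.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $p$ and $q$ be such elements. By Lemma \ref{complete}, it suffices to show that $p\cup q$ is a precondition. Let $(\beta,t)$ be activated by $p\cup q$, with its target in $\dom p$, say. If $\{\beta\}\times t$ meets $\dom p$, then by fullness $p$ activates the task. Otherwise, $q$ does. In both cases, the task is fulfilled.

(2) The full conditions are dense. By the $\Delta$-system Lemma, among uncountably many assignments there are two that agree on their common domain.
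\end{proof}

\begin{proof}[Proof of Theorem \ref{dominate}]
Let $G$ be generic for $P_\chi$. A condition remains a condition when we add a color coordinate with a new value, or a value coordinate with any value. Thus, $g=\bigcup G$ is defined on all of $I_\chi$. For $d\in D$, let $u_d(s)=g(d,s)$. By density, the restrictions of the functions $u_d$ to $\Fin_2(\w)$ are distinct. As $|P_\chi|=\chi=\chi^{\aleph_0}$, it follows that $2^{\aleph_0}=\chi$. Let
$$\mathcal U_\kappa=\set{u_d}{d\in D,\ \dom d=\Fin_2(\kappa)}.$$

Let $c\colon\Fin_2(\kappa)\to\w$ be in $V[G]$, and fix a name for it. For each $s$, take a maximal antichain $W_s$ of conditions $w$ forcing a value $v_s(w)$ for $c(s)$. These antichains are countable, and $\chi$ is regular. So they are all included in $P_\alpha$ for every sufficiently large $\alpha$. They are maximal antichains in each such $P_\alpha$, since restriction to $I_\alpha$ maps $P_\chi$ into $P_\alpha$. Thus, the sequence $(W_s,v_s)_s$ is used at some stage $\alpha$.

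Let $h(\xi)=g(\alpha,\xi)$, for $\xi<\kappa$. If $h$ is constant on $s$, then some $p\in G$ activates, and therefore fulfills, the task $(\alpha,s)$. The witnessing $w\sub p$ is in $G$, and so $c(s)=v_s(w)\le u_{d_\alpha}(s)$.
\end{proof}

\subsection{The two models}

\begin{prop}\label{positive}
In the extension of Theorem \ref{dominate}, every singular cardinal $\tau<\chi$ of countable cofinality admits a universal space.
\end{prop}
\begin{proof}
Let $\kappa<\tau$ be infinite, let $u\in\mathcal U_\kappa$, and let $r\colon\Fin_2(\kappa)\times\w\to\kappa^+$ be a function in $V$. Let $U_{r,u}$ consist of the sets $s\in\Fin(\kappa)$ for which there is a map $\varphi\colon\Fin_2(s)\to\kappa^+$ such that
$$\varphi(t)\in\set{r(t,n)}{n\le u(t)},\qquad\text{and}\qquad t\subsetneq t'\ \Rightarrow\ \varphi(t)>\varphi(t').$$
Each $s$ has only finitely many such maps. If $\Fin(X)\sub U_{r,u}$ for a countably infinite set $X$, then K\"onig's Lemma gives such a map on $\Fin_2(X)$, and hence an infinite decreasing sequence of ordinals. So $U_{r,u}$ is a compact family. By GCH in $V$, there are at most $\kappa^+$ pairs $(r,u)$ for each $\kappa$. Thus, the disjoint union $U$ of all these families, over all $\kappa<\tau$, has size at most $\tau$.

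Let $F$ be a compact family on an infinite cardinal $\kappa<\tau$. Extend $\rho_F$ by $0$ to all of $\Fin(\kappa)$. By the countable chain condition, there is $r\in V$ as above, and $c\colon\Fin_2(\kappa)\to\w$ in the extension, such that $\rho_F(t)=r(t,c(t))$ for all $t\in\Fin_2(\kappa)$. Take $u$ and $h$ as in Theorem \ref{dominate}. If $s\in F$ and $h$ is constant on $s$, then the map $\varphi=\rho_F$ witnesses that $s\in U_{r,u}$. Thus, $F\preceq U$.

As $\tau$ is a countable union of smaller sets, every compact family of size at most $\tau$ is $\preceq U$. Apply Theorem \ref{equiv}.
\end{proof}

The argument for the second model is the familiar one for Cohen reals (cf.\ \cite[Appendix]{KS} and \cite{Bell,BM}).

\begin{prop}\label{cohen}
After adding $\chi$ Cohen reals, no uncountable cardinal $\tau<\chi$ admits a universal space.
\end{prop}
\begin{proof}
Let $U$ be a compact family on $\tau$. It belongs to an intermediate model over which the final model is still an extension by $\chi$ Cohen reals. Work over that model. Let $\aleph_1$ of the remaining coordinates, indexed by $[\w_1]^2$, add a generic map $c\colon[\w_1]^2\to\w$. Then
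$$F=\set{s\in\Fin(\w_1)}{c(e)\ge|s|\text{ for all }e\in[s]^2}$$
is a compact family.

Assume that $F\preceq U$. Then some condition $p$ forces that $\dot A\sub\w_1$ is uncountable, and that $\dot h\colon\dot A\to\tau$ is an injection mapping the members of $F\rest\dot A$ to members of $U$. For uncountably many $\xi$, there are $p_\xi$ extending $p$ and $y_\xi<\tau$ such that $p_\xi$ forces $\xi\in\dot A$ and $\dot h(\xi)=y_\xi$. By the $\Delta$-system Lemma, there is an infinite set $X$ of these $\xi$ such that the conditions $p_\xi$, $\xi\in X$, are pairwise compatible, and none of them is defined at a pair from $X$.

For each finite $s\sub X$, the condition $\bigcup_{\xi\in s}p_\xi$ can be extended to force that $s\in F$. It follows that the ordinals $y_\xi$, $\xi\in X$, are distinct, and that every finite set of them is in $U$; a contradiction. Apply Theorem \ref{equiv}.
\end{proof}

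\begin{proof}[Proof of Theorem \ref{indep}]
Consider the extensions of Theorem \ref{dominate} and Proposition \ref{cohen}. Both are obtained from a model of GCH by a ccc forcing of cardinality $\chi$. In both, every countable set of ordinals is covered by a countable set from $V$. By Fact \ref{pcf}(4), $\pp(\nu)=\nu^+$ for all singular $\nu$ of countable cofinality. As in the proof of Corollary \ref{cases}(5), no cardinal of uncountable cofinality admits a universal space.

A cardinal $\tau>\chi$ of countable cofinality is a strong limit in both extensions. The disjoint union of all compact families on cardinals below $\tau$ has size $\tau$, and is $\preceq$-largest. The remaining cardinals are covered by Propositions \ref{positive} and \ref{cohen}.
\end{proof}

\section{Concluding remarks}

The two models of Theorem \ref{indep} have the same cardinals, cofinalities and values of $2^\kappa$. Thus, at a cardinal of countable cofinality below the continuum, these data do not determine whether a universal space exists.

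Two questions remain. First, can a cardinal satisfying (a) or (b) of Theorem \ref{main} admit a universal space? By Corollary \ref{cases}, a positive answer would require large cardinals. In case (a), the cardinal $\mu$ would moreover be a limit of weakly inaccessible cardinals, with $\pp(\mu)>\mu^+$.

Second, our negative results apply to all the notions of universality considered here, whereas Proposition \ref{positive} gives an injectively universal compactum and a Banach space as in Theorem \ref{equiv}(3). We do not know whether a cardinal that is not a strong limit can be the weight of a surjectively universal Eberlein compactum, or the density of a WCG space containing isomorphic copies of all WCG spaces of that density.

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{AL} D. Amir and J. Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. \textbf{88} (1968), 35--46.

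\bibitem{AB} S. Argyros and Y. Benyamini, \emph{Universal WCG Banach spaces and universal Eberlein compacts}, Israel J. Math. \textbf{58} (1987), 305--320.

\bibitem{AF} S. Argyros and V. Farmaki, \emph{On the structure of weakly compact subsets of Hilbert spaces and applications to the geometry of Banach spaces}, Trans. Amer. Math. Soc. \textbf{289} (1985), 409--427.

\bibitem{Bell} M. Bell, \emph{Universal uniform Eberlein compact spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2191--2197.

\bibitem{BM} M. Bell and W. Marciszewski, \emph{Universal spaces for classes of scattered Eberlein compact spaces}, J. Symbolic Logic \textbf{71} (2006), 1073--1080.

\bibitem{BK} C. Brech and P. Koszmider, \emph{On universal spaces for the class of Banach spaces whose dual balls are uniform Eberlein compacts}, Proc. Amer. Math. Soc. \textbf{141} (2013), 1267--1280.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.

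\bibitem{Eis1} T. Eisworth, \emph{Successors of singular cardinals}, in: Handbook of Set Theory, Springer, 2010, 1229--1350.

\bibitem{Eis2} T. Eisworth, \emph{Getting more colors II}, J. Symbolic Logic \textbf{78} (2013), 17--38. Preprint version: \emph{A coloring theorem for successors of singular cardinals}, arXiv:1001.0194.

\bibitem{HLM} P. H\'ajek, G. Lancien and V. Montesinos, \emph{Universality of Asplund spaces}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2031--2035.

\bibitem{IR1} T. Inamdar and A. Rinot, \emph{Was Ulam right? I: Basic theory and subnormal ideals}, arXiv:2107.05136.

\bibitem{IR2} T. Inamdar and A. Rinot, \emph{Was Ulam right? II: Small width and general ideals}, arXiv:2203.05615.

\bibitem{KS} M. Kojman and S. Shelah, \emph{Nonexistence of universal orders in many cardinals}, J. Symbolic Logic \textbf{57} (1992), 875--891. Numbering as in arXiv:math/9209201.

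\bibitem{Kos} P. Koszmider, \emph{Universal objects and associations between classes of Banach spaces and classes of compact spaces}, arXiv:1209.4294.

\bibitem{Mek} A. Mekler, \emph{Universal structures in power $\aleph_1$}, J. Symbolic Logic \textbf{55} (1990), 466--477.

\bibitem{Moore} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. \textbf{19} (2006), 717--736.

\bibitem{Sh175} S. Shelah, \emph{On universal graphs without instances of CH}, Ann. Pure Appl. Logic \textbf{26} (1984), 75--87.

\bibitem{Sh175a} S. Shelah, \emph{Universal graphs without instances of CH: revisited}, Israel J. Math. \textbf{70} (1990), 69--81.

\bibitem{ShCA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides \textbf{29}, Oxford University Press, 1994.

\bibitem{Tod} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

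\end{thebibliography}

\end{document}
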